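\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp self-improvement of generalized Poincar\'e inequalities]{Sharp self-improvement of generalized Poincar\'e inequalities without the $A_\infty$ constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Claros, P\'erez and Zheng proved that a generalized Poincar\'e inequality with a functional in $SD_p^s(w)$, $w\in A_r$, improves to a weak Sobolev estimate if $p<rs$ and to an exponential estimate if $p\ge rs$. We remove the factor $[w]_{A_\infty}$ from both bounds, replace the $A_r$ condition by a condition on a single cube, and obtain smaller target spaces of Lorentz, Trudinger and $L^\infty$ type. For arbitrary weights we reach $L^{p(1+1/s),s+1}$. When $\frac1s\le\frac1p+\frac1n$, examples show that the exponents and the powers of $[w]_{A_r}$ are optimal.
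\end{abstract}

\maketitle

\section{Introduction and main results}

The $(1,1)$ Poincar\'e inequality bounds the mean oscillation of a function on a cube $Q\subset\R^n$ by $c_n\ell(Q)$ times the average of its gradient. It is the model for the \emph{generalized Poincar\'e inequalities}
\begin{equation}\label{start}
\osc(f,Q):=\frac1{|Q|}\int_Q|f(x)-f_Q|\,dx\le a(Q)\qquad\text{for every cube }Q.
\end{equation}
Here $f\in L^1_{\rm loc}(\R^n)$, $f_Q$ is its average over $Q$, cubes have sides parallel to the axes, and $a$ is a nonnegative functional on cubes. Franchi, P\'erez and Wheeden \cite{FPW} found that a summability condition on $a$ forces higher weighted integrability of $f$; see also \cite{MP,LP,CP}. This is one route to the weighted Poincar\'e--Sobolev inequalities needed for degenerate elliptic equations \cite{FKS}. We work with the condition of P\'erez and Rela \cite{PR}.

\begin{definition}
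Let $w$ be a weight, $1\le p<\infty$ and $s>0$. We write $a\in SD_p^s(w)$ if, for some $C\ge1$,
\[
\sum_j a(Q_j)^pw(Q_j)\le C^p\Big(\frac{|\bigcup_jQ_j|}{|Q|}\Big)^{\frac ps}a(Q)^pw(Q)
\]
whenever $\{Q_j\}$ are pairwise disjoint subcubes of a cube $Q$. The least such $C$ is $\|a\|$. The triple $(w,a,f)$ is \emph{admissible} if $a\in SD_p^s(w)$ and \eqref{start} holds.
\end{definition}

Given $w$ and $Q$, we use the probability measures $d\mu=w\,dx/w(Q)$ and $d\lambda=dx/|Q|$ on $Q$. For admissible triples, the estimate
\begin{equation}\label{LLO}
\|f-f_Q\|_{L^p(\mu)}\le c_n(1+s)\|a\|\,a(Q)
\end{equation}
is due to Lerner, Lorist and Ombrosi \cite{LLO}, who removed the hypothesis $w\in A_\infty$ from a theorem of \cite{PR}. Claros, P\'erez and Zheng recently went beyond the exponent $p$. Define $\bar p$ and, for $p<rs$, $p^*=p^*_{r,s}$ by
\[
\bar p=p\Big(1+\frac1s\Big),\qquad \frac1p-\frac1{p^*}=\frac1{rs}.
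\]
Note that $r\le\bar p$ is equivalent to $p^*\ge\bar p$, and also to $p^*\ge r$.

\begin{theorem}[{\cite[Theorem 1.5]{CPZ}}]\label{CPZ}
Let $1\le p,r,s<\infty$ and let $(w,a,f)$ be admissible, with $w\in A_r$. Then, for every cube $Q$,
\begin{align*}
\|f-f_Q\|_{L^{p^*,\infty}(\mu)}&\le c_n\,p^*\,[w]_{A_\infty}[w]_{A_r}^{\frac1{rs}}\|a\|\,a(Q)&&\text{if }p<rs,\\
\|f-f_Q\|_{\exp L(\mu)}&\le c_{n,p}\,[w]_{A_\infty}[w]_{A_r}^{\frac1p}\|a\|\,a(Q)&&\text{if }p\ge rs.
\end{align*}
\end{theorem}

The same paper gives weak $L^{\bar p}$ estimates \cite[Theorems 1.8 and 1.10]{CPZ}, and shows that $p^*$ is optimal when $r\le p$ and $s\ge n$. We know of no later improvement; see the account in \cite[Section 2]{CGP}. (A manuscript of Gardeazabal, Lorist and P\'erez on self-improvement is cited in \cite{PSSY}. We have not seen it and make no comparison with it.)

\subsection{Main self-improving results}

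Our hypothesis on the weight involves only the cube on which the conclusion is drawn. Put
\[
[w]_{r,Q}=w_Q\,\big((w^{1-r'})_Q\big)^{r-1}\quad(r>1),\qquad [w]_{1,Q}=w_Q\,\|w^{-1}\|_{L^\infty(Q)}.
\]
Thus $1\le[w]_{r,Q}\le[w]_{A_r}$. Finiteness of $[w]_{r,Q}$ implies neither $A_\infty$ nor doubling. Conditions of this kind are familiar from nonuniformly elliptic equations \cite{T}.

\begin{theorem}\label{main}
Let $1\le p,r,s<\infty$, let $(w,a,f)$ be admissible, and let $Q$ be a cube with $K=[w]_{r,Q}<\infty$.
\begin{enumerate}
\item If $p<rs$, then
\begin{equation}\label{weak}
\|f-f_Q\|_{L^{p^*,\infty}(\mu)}\le c_n\,\frac sp\,p^*\,K^{\frac1{rs}}\|a\|\,a(Q).
\end{equation}
If in addition $r\le\bar p$, the same bound holds for $\|f-f_Q\|_{L^{p^*,\,sr'}(\mu)}$.
\item If $p=rs$, then, with $\xi=(sr')'$,
\[
\|f-f_Q\|_{\exp L^{\xi}(\mu)}\le c_n\,s\,K^{\frac1p}\|a\|\,a(Q).
\]
\item If $p>rs$, then, with $\gamma=\frac1s-\frac rp$,
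\[
\|f-f_Q\|_{L^\infty(Q)}\le\frac{c_n}\gamma\,\big(K\|a\|^p\big)^{\frac1{\bar p-r}}a(Q).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
All three bounds are free of $[w]_{A_\infty}$. In \eqref{weak} its place is taken by $s/p$, so together with Theorem \ref{CPZ} one may use the smaller of these two numbers. For $r>1$ we have $sr'<\infty$ and $\xi>1$, so the spaces in (1) and (2) are strictly smaller than those in Theorem \ref{CPZ}. In (3) the function is bounded, and the power $1/(\bar p-r)$ is less than $1/p$.
\end{remark}

For $r>\bar p$ the next theorem gives a larger exponent than $p^*$, and it asks nothing of the weight. It replaces the weak space in \cite[Theorem 1.8]{CPZ} by a Lorentz space and drops the hypothesis $w\in A_\infty$ made there.

\begin{theorem}\label{general}
Let $1\le p<\infty$, $s>0$, and let $(w,a,f)$ be admissible. Then, for every cube $Q$,
\[
\|f-f_Q\|_{L^{\bar p,\,s+1}(\mu)}\le c_n(1+s)\|a\|^{\frac s{s+1}}a(Q).
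\]
\end{theorem}

If $s\le p$, then $sr'\le p^*$ and $s+1\le\bar p$. In that case the two Lorentz estimates imply strong estimates, although no truncation property of $a$ is assumed.

For $w\in A_r$ with $r>1$, the openness of $A_r$ allows any second Lorentz index. The following corollary gives the cost of each index, including the strong case $\alpha=p^*$.

\begin{corollary}\label{indices}
Let $1\le p,s<\infty$, $1<r\le\bar p$, and let $(w,a,f)$ be admissible, with $w\in A_r$. If $p<rs$ and $1\le\alpha\le\infty$, then for every cube $Q$
\[
\|f-f_Q\|_{L^{p^*,\alpha}(\mu)}\le c_{n,p,r,s}\,[w]_{A_r}^{\max\{\frac1{rs},\,\frac1{\alpha(r-1)}\}}\|a\|\,a(Q).
\]
If $p=rs$, then $\|f-f_Q\|_{L^\infty(Q)}\le c_{n,r,s}[w]_{A_r}^{\frac1{r-1}}\|a\|\,a(Q)$.
\end{corollary}

These results are sharp in the following sense. We use the convention $\exp L^\infty=L^\infty$.

\begin{theorem}\label{sharp}
Let $1\le p,r,s<\infty$ with $\frac1s\le\frac1p+\frac1n$, and let $Q=[-1,1]^n$.
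\begin{enumerate}
\item If $p<rs$ and $q>\max\{p^*,\bar p\}$, there is an admissible triple with $w\in A_r$ and $f-f_Q\notin L^{q,\infty}(\mu)$.
\item Let $r<\bar p$ and $\nu\ge0$. Suppose that $\|f-f_Q\|_X\le C[w]_{A_r}^\nu\|a\|a(Q)$ for all admissible triples with $w\in A_r$, with $C$ independent of the triple.
\begin{itemize}
\item If $p<rs$ and $X=L^{p^*,\alpha}(\mu)$, $1\le\alpha\le\infty$, then $\nu\ge\frac1{rs}$ and $\nu(r-1)\ge\frac1\alpha$.
\item If $p=rs$ and $X=\exp L^\xi(\mu)$, $1\le\xi\le\infty$, then $\nu\ge\frac1p$ and $\nu(r-1)\ge1-\frac1\xi$.
\item If $p>rs$ and $X=L^\infty(Q)$, then $\nu\ge\frac1{\bar p-r}$.
\end{itemize}
\item There is an admissible triple with $w=|x|^{n(\bar p-1)}$ such that $f-f_Q\notin L^{\bar p,\alpha}(\mu)$ for every $\alpha<s+1$. This weight is in $A_r$ for every $r>\bar p$.
\item If $r=1$ and $p<s$, there is an admissible triple with $w\in A_1$ and
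\[
\|f-f_Q\|_{L^{p^*,\infty}(\mu)}\ge c_n^{-1}\,\frac sp\,p^*\,[w]_{A_1}^{\frac1s}\|a\|\,a(Q)>0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The critical exponent for the class $A_r$ is therefore $\max\{p^*,\bar p\}$, for every $r>p/s$. For $r<\bar p$ the powers of the weight constant in Theorem \ref{main} and Corollary \ref{indices} are optimal, and the indices $sr'$ and $(sr')'$ are the best ones compatible with the power $\frac1{rs}$.

The restriction $\frac1s\le\frac1p+\frac1n$ holds if $s\ge n$ or $s\ge p$. When it fails and $w=1$, we have $a(R)\le C_Q\,\ell(R)^{n(1/s-1/p)}$ for $R\subset Q$, with an exponent larger than $1$, so only constant functions are admissible. We make no sharpness claim in that range, nor about the second Lorentz index at $r=\bar p$.
\end{remark}

In place of the good-$\lambda$ inequality of \cite{CPZ}, which is the source of the factor $[w]_{A_\infty}$, we use a bound for the \emph{weighted} norm of $(|f-f_Q|-t)_+$ by the \emph{Lebesgue} measure of its support (Proposition \ref{FK}). Its proof localizes the sparse argument of \cite{LLO} to a level set. Deducing Sobolev inequalities from such Faber--Krahn type bounds is a classical idea; see \cite{BCLS}. Rearrangements were used for self-improvement in \cite{LP,MM}.

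\subsection{Weighted and fractional Poincar\'e--Sobolev inequalities}

For a weight $v$, let $N_1(f,Q)^p=\int_Q|\nabla f|^pv\,dx$ and
\[
N_\delta(f,Q)^p=(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{n+\delta p}}\,dy\,v(x)\,dx,\qquad0<\delta<1.
\]

\begin{corollary}\label{PS}
Let $0<\delta\le1$, $1\le r<\infty$, $1\le p<nr/\delta$ and $\frac1p-\frac1q=\frac\delta{nr}$. Let $(u,v)\in A_p$, and let $Q$ be a cube with $[u]_{r,Q}<\infty$. Then, for every Lipschitz function $f$,
\[
\|f-f_Q\|_{L^{q,p}\left(Q,\frac{u\,dx}{u(Q)}\right)}\le c_n\frac q{\delta p}\,[u]_{r,Q}^{\frac\delta{nr}}\,[u,v]_{A_p}^{\frac1p}\,\frac{\ell(Q)^\delta}{u(Q)^{1/p}}\,N_\delta(f,Q).
\]
\end{corollary}

The corresponding estimates in \cite[Corollaries 1.18 and 1.21]{CPZ} assume $u\in A_r$ with $r\le p$ and contain the factor $[u]_{A_\infty}$. For $u=v$, $p>1$ and the $L^q$ norm, \cite[Corollaries 4.4 and 5.4]{LW} have $[u]_{A_\infty}^{1/p'}$. Here that factor is absent, at the price of $1/\delta$. For $u=v$ and $\delta=1$, finer estimates are available from fractional integration \cite{C}, and we claim nothing new in that case.

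\subsection*{Outline of the paper}
Section \ref{S2} fixes notation and contains two lemmas. The self-improving results are proved in Section \ref{S3}, Theorem \ref{sharp} in Section \ref{S4}, and Corollary \ref{PS} in Section \ref{S5}. Appendix \ref{SA} treats polynomial and vector-valued oscillations.

\section{Some preliminaries and known results}\label{S2}

\subsection{Lorentz and exponential spaces}
For $g\ge0$ on $Q$, let $g^*(\tau)=\inf\{t\ge0:\mu(g>t)\le\tau\}$, so that $g^*(\tau)=0$ for $\tau\ge1$. We set
\[
\|g\|_{L^{q,\alpha}(\mu)}^\alpha=\alpha\int_0^\infty t^{\alpha-1}\mu(g>t)^{\frac\alpha q}\,dt=\frac\alpha q\int_0^1\big(\tau^{\frac1q}g^*(\tau)\big)^\alpha\frac{d\tau}\tau,
\]
and $\|g\|_{L^{q,\infty}(\mu)}=\sup_\tau\tau^{1/q}g^*(\tau)$. With this normalization the constant $1$ has norm $1$, and the norm is nonincreasing in $\alpha$. It differs from the one in \cite{CPZ} by the factor $(\alpha/q)^{1/\alpha}$. The norm of $\exp L^\xi(\mu)$ is the Luxemburg norm for $e^{t^\xi}-1$. We write $\|\cdot\|_\alpha$ for the norm of $L^\alpha((0,1),du/u)$.

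\subsection{Weights}
Weights are locally integrable and positive almost everywhere. We have $[w]_{A_r}=\sup_Q[w]_{r,Q}$. The constant $[u,v]_{A_p}$ is defined like $[w]_{A_p}$, with $u$ in the first factor and $v$ in the second. By $[w]_{A_\infty}$ we mean $\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$.

If $w\in A_r$, $r>1$, and $\sigma=w^{1-r'}$, then $[\sigma]_{A_\infty}\le c_n[w]_{A_r}^{1/(r-1)}$ by \cite{HP}. By \cite[Theorem 2.3]{HPR}, for every cube $Q$,
\begin{equation}\label{RH}
(\sigma^{1+\eta})_Q\le2(\sigma_Q)^{1+\eta},\qquad\eta=\frac1{2^{n+1}[\sigma]_{A_\infty}}.
\end{equation}

Fix $w$ and $Q$, and let $h=d\lambda/d\mu=w_Q/w$ and $\psi(u)=\int_0^uh^*(\tau)\,d\tau$. Then $\psi$ is nondecreasing, $\psi(u)=1$ for $u\ge1$, and
\begin{equation}\label{profile}
\lambda(E)=\int_Eh\,d\mu\le\psi(\mu(E)),\qquad E\subset Q.
\end{equation}

\begin{lemma}\label{Flemma}
Let $1\le r,s<\infty$, $K=[w]_{r,Q}<\infty$ and $F_r(u)=\big(u^{-1/r}\psi(u)\big)^{1/s}$. Then
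\[
\|F_r\|_\infty\le K^{\frac1{rs}},\qquad\|F_r\|_{sr'}\le r^{\frac1s}K^{\frac1{rs}}.
\]
\end{lemma}

\begin{proof}
By definition, $\|h\|_{L^{r'}(\mu)}=K^{1/r}$. H\"older's inequality gives $\psi(u)\le(Ku)^{1/r}$. This is the first bound, and also the second if $r=1$. For $r>1$, Hardy's inequality gives
\[
\|F_r\|_{sr'}^s=\Big(\int_0^1\Big(\frac1u\int_0^uh^*\Big)^{r'}du\Big)^{\frac1{r'}}\le rK^{\frac1r}.\qedhere
\]
\end{proof}

\subsection{Sparse domination}
The next lemma is standard (compare \cite{LLO,LW}). We include the proof because the generations will be needed.

\begin{lemma}\label{sparse}
Let $R$ be a cube and $f\in L^1(R)$. There are families $\mathcal S_k(R)$, $k\ge0$, each consisting of pairwise disjoint dyadic subcubes of $R$, such that $\mathcal S_0(R)=\{R\}$, $\sum_{P\in\mathcal S_k(R)}|P|\le2^{-k}|R|$, and
\[
|f-f_R|\le2^{n+1}\sum_{k\ge0}\sum_{P\in\mathcal S_k(R)}\osc(f,P)\chi_P\qquad\text{a.e. on }R.
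\]
\end{lemma}

\begin{proof}
The successors of a cube $P$ are the maximal dyadic $P'\subset P$ on which the average of $|f-f_P|$ exceeds $2\osc(f,P)$. Their total measure is at most $|P|/2$, and $|f_{P'}-f_P|\le2^{n+1}\osc(f,P)$ for each of them. Outside them, $|f-f_P|\le2\osc(f,P)$ a.e. Hence
\[
|f-f_P|\chi_P\le2^{n+1}\osc(f,P)\chi_P+\sum_{P'}|f-f_{P'}|\chi_{P'}.
\]
Let $\mathcal S_{k+1}(R)$ consist of the successors of the cubes of $\mathcal S_k(R)$, and iterate. Almost every point lies in only finitely many of these cubes.
\end{proof}

\section{Proofs of the self-improving results}\label{S3}

In this section $(w,a,f)$ is admissible, $Q$ is fixed, and $g=|f-f_Q|$ on $Q$. The case $t=0$ of the following proposition corresponds to \eqref{LLO}.

\begin{proposition}\label{FK}
Let $1\le p<\infty$ and $s>0$. For every $t\ge0$,
\begin{equation}\label{FK0}
\|(g-t)_+\|_{L^p(\mu)}\le2^{n+3}(1+s)\|a\|\,a(Q)\,\big(2^{n+1}\lambda(g>t)\big)^{\frac1s}.
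\end{equation}
\end{proposition}

\begin{proof}
Let $E=\{x\in Q:g(x)>t\}$, and let $\{R_j\}$ be the maximal dyadic subcubes of $Q$ with $|R_j\cap E|>2^{-n-1}|R_j|$. They cover $E$ up to a null set, and $\sum_j|R_j|\le2^{n+1}|E|$. We claim that
\[
|f_{R_j}-f_Q|\le t+2a(R_j).
\]
This is trivial if $R_j=Q$. Otherwise maximality gives $|R_j\setminus E|\ge|R_j|/2$. On $R_j\setminus E$ we have $|f_{R_j}-f_Q|\le t+|f-f_{R_j}|$, and averaging over this set proves the claim.

Put $\mathcal S_k=\bigcup_j\mathcal S_k(R_j)$ and $G_k=\sum_{P\in\mathcal S_k}a(P)\chi_P$. By the claim, Lemma \ref{sparse} and \eqref{start},
\[
(g-t)_+\le\sum_j\big(|f-f_{R_j}|+2a(R_j)\big)\chi_{R_j}\le2^{n+2}\sum_{k\ge0}G_k\qquad\text{a.e.}
\]
Each $\mathcal S_k$ is a pairwise disjoint family of subcubes of $Q$, of total measure at most $2^{-k}2^{n+1}|E|$. The $SD_p^s(w)$ condition therefore gives
\[
\|G_k\|_{L^p(\mu)}\le\|a\|\,a(Q)\,\big(2^{-k}2^{n+1}\lambda(E)\big)^{\frac1s}.
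\]
We conclude by Minkowski's inequality, since $\sum_{k\ge0}2^{-k/s}\le2(1+s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $D=2^{n+3}(1+s)\|a\|a(Q)$. By \eqref{FK0} and Chebyshev's inequality,
\[
t^s\mu(g>2t)^{\frac sp}\le2^{n+1}D^s\lambda(g>t).
\]
Since $(s+1)/\bar p=s/p$, integration in $t$ yields
\[
\|g\|_{L^{\bar p,s+1}(\mu)}^{s+1}=(s+1)2^{s+1}\int_0^\infty t^s\mu(g>2t)^{\frac sp}\,dt\le(s+1)2^{s+n+2}D^s\int_Qg\,d\lambda.
\]
The last integral is at most $a(Q)$. It remains to take the $(s+1)$-th root.
\end{proof}

From now on $s\ge1$. Then \eqref{FK0} implies
\begin{equation}\label{FK1}
\|(g-t)_+\|_{L^p(\mu)}\le B\,\lambda(g>t)^{\frac1s}\quad(t\ge0),\qquad B=2^{2n+5}s\|a\|\,a(Q).
\end{equation}
This gives a rearrangement estimate which is valid for every weight.

\begin{proposition}\label{rear}
If a measurable function $g\ge0$ satisfies \eqref{FK1}, then
\[
g^*(\tau)\le e^2B\Big(1+\frac1p\int_\tau^1\frac{\psi(u)^{1/s}}{u^{1/p}}\,\frac{du}u\Big),\qquad0<\tau<1.
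\]
\end{proposition}

\begin{proof}
Let $\tau_k=e^{kp}\tau$ for $k\ge0$, and take $t=g^*(\tau_{k+1})$. Then $\mu(g>t)\le\tau_{k+1}$, so $\lambda(g>t)\le\psi(\tau_{k+1})$ by \eqref{profile}. The rearrangement of $(g-t)_+$ is $(g^*-t)_+$. Hence
\[
g^*(\tau_k)-g^*(\tau_{k+1})\le\tau_k^{-\frac1p}\|(g-t)_+\|_{L^p(\mu)}\le B\tau_k^{-\frac1p}\psi(\tau_{k+1})^{\frac1s}\le\frac{e^2B}p\int_{\tau_{k+1}}^{\tau_{k+2}}\frac{\psi(u)^{1/s}}{u^{1/p}}\,\frac{du}u.
\]
In the last step we used that $\psi$ is nondecreasing, that $\tau_k^{-1/p}\le e^2u^{-1/p}$ on the interval of integration, and that this interval has measure $p$ for $du/u$. Now sum in $k$. We have $g^*(\tau_k)=0$ for large $k$, and $\frac1p\int_1^\infty u^{-1/p}\,\frac{du}u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Write $q=p^*$. Since $\psi(u)^{1/s}u^{-1/p}=F_r(u)u^{-1/q}$, Proposition \ref{rear} gives
\[
\tau^{\frac1q}g^*(\tau)\le e^2B\Big(\tau^{\frac1q}+\frac1p\int_\tau^1\Big(\frac\tau u\Big)^{\frac1q}F_r(u)\,\frac{du}u\Big).
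\]
The integral is a convolution on the multiplicative group $(0,\infty)$ with a kernel of $L^1$ norm $q$. By Young's inequality, for $1\le\alpha\le\infty$,
\begin{equation}\label{young}
\|g\|_{L^{q,\alpha}(\mu)}\le e^2B\Big(1+\frac qp\Big(\frac\alpha q\Big)^{\frac1\alpha}\|F_r\|_\alpha\Big),
\end{equation}
where $(\alpha/q)^{1/\alpha}=1$ if $\alpha=\infty$. Taking $\alpha=\infty$ and using Lemma \ref{Flemma} proves \eqref{weak}. This is also the Lorentz estimate if $r=1$.

If $1<r\le\bar p$, take $\alpha=sr'$. Since $r\le q$, we have $r^{r'}\le er\le eq$, and so
\[
\Big(\frac\alpha q\Big)^{\frac1\alpha}r^{\frac1s}=\Big(\frac{\alpha\,r^{r'}}q\Big)^{\frac1\alpha}\le(e\alpha)^{\frac1\alpha}\le e.
\]
The estimate follows from \eqref{young} and Lemma \ref{Flemma}.

(2) For $p=rs$, Proposition \ref{rear} reads
\begin{equation}\label{crit}
g^*(\tau)\le e^2B\Big(1+\frac1p\int_\tau^1F_r(u)\,\frac{du}u\Big).
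\end{equation}
By H\"older's inequality, Lemma \ref{Flemma} and $r^{1/s}\le p$, we get $g^*(\tau)\le D\big(1+(\log\frac1\tau)^{1/\xi}\big)$ with $D=e^2BK^{1/p}$. Thus $(g^*(\tau)/8D)^\xi\le\frac14(1+\log\frac1\tau)$. Since $\int_0^1(e/\tau)^{1/4}d\tau<2$, the Luxemburg norm of $g$ is at most $8D$.

(3) Here a telescoping argument of Campanato type is enough. Let $H=\|a\|K^{1/p}\ge1$, and note that $0<\gamma<1$. For a cube $R\subset Q$ we have $\mu(R)\ge\lambda(R)^r/K$, by \eqref{profile} and Lemma \ref{Flemma}. The $SD_p^s(w)$ condition for the family $\{R\}$ then gives
\[
a(R)\le H\lambda(R)^\gamma a(Q).
\]
Let $x$ be a Lebesgue point of $f$, and let $R_k\ni x$ be the dyadic subcube of $Q$ with $\lambda(R_k)=2^{-kn}$. For every $N\ge0$,
\[
|f(x)-f_Q|\le|f_{R_N}-f_Q|+2^n\sum_{k\ge N}a(R_k)\le\Big(2^{Nn}+\frac{2^{n+1}}\gamma H2^{-Nn\gamma}\Big)a(Q).
\]
Choose $N$ with $2^{Nn}\le H^{1/(1+\gamma)}<2^{(N+1)n}$. The result follows because $p(1+\gamma)=\bar p-r$.
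\end{proof}

\begin{proof}[Proof of Corollary \ref{indices}]
For $\alpha\ge sr'$ the result is contained in Theorem \ref{main}. Let $1\le\alpha\le sr'$, $K=[w]_{A_r}$ and $\sigma=w^{1-r'}$. We claim that
\begin{equation}\label{mixed}
\|F_r\|_\alpha\le c_{n,r,s}\,K^{\frac1{rs}}[\sigma]_{A_\infty}^{\frac1\alpha-\frac1{sr'}}.
\end{equation}
The right side is at most $c_{n,r,s}K^{1/(\alpha(r-1))}$. So the claim gives the Lorentz estimate by \eqref{young}. With $\alpha=1$, it gives the $L^\infty$ estimate by \eqref{crit}.

On $(1/K,1)$ we use $F_r(u)\le u^{-1/(rs)}$, which contributes at most $rsK^{1/(rs)}$ to the norm. For the interval $(0,1/K)$, take $\eta$ from \eqref{RH} and put
\[
\tilde r=1+\frac{r-1}{1+\eta},\qquad\zeta=\frac1s\Big(\frac1{\tilde r}-\frac1r\Big),\qquad\frac1\beta=\frac1\alpha-\frac1{s\tilde r'}=\frac1\alpha-\frac1{sr'}+\zeta.
\]
Then $\zeta^{-1}\le c_{n,r,s}[\sigma]_{A_\infty}$ and $1\le\beta<\infty$, and \eqref{RH} gives $[w]_{\tilde r,Q}\le2^{r-1}K$. Since $F_r(u)=u^\zeta F_{\tilde r}(u)$, H\"older's inequality and Lemma \ref{Flemma} yield
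\[
\|F_r\chi_{(0,1/K)}\|_\alpha\le\|F_{\tilde r}\|_{s\tilde r'}\,K^{-\zeta}(\zeta\beta)^{-\frac1\beta}\le c_{r,s}K^{\frac1{\tilde rs}-\zeta}\zeta^{-\frac1\beta}.
\]
As $\frac1{\tilde rs}-\zeta=\frac1{rs}$ and $\zeta^{-\zeta}\le e$, this proves \eqref{mixed}.
\end{proof}

\section{Sharpness}\label{S4}

We prove Theorem \ref{sharp}. Power weights were used for this purpose in \cite[Section 3]{CPZ}, together with functionals built from derivatives. We construct the functionals directly.

In this section $|x|=\max_i|x_i|$, Lipschitz constants refer to this norm, and $\theta=p/s$. The symbols $\lesssim$ and $\simeq$ allow constants depending on $n$ and the fixed exponents, but not on cubes, on $\eps$ or on $k$.

\subsection{A family of functionals}
Let $\Delta:\R^n\to[0,\infty)$ be $1$-Lipschitz, with
\begin{equation}\label{Delta}
|\{\Delta\le t\}|\le c_nt^n\qquad(t>0).
\end{equation}
For a cube $R$ put
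\[
\rho(R)=\sup_R\Delta,\qquad\Phi(R)=\Big(\frac{\ell(R)}{\rho(R)}\Big)^{n+p}\rho(R)^{n\theta}.
\]
Call $R$ \emph{small} if $\ell(R)\le\rho(R)/2$, and \emph{large} otherwise. On a small cube, $\rho(R)/2\le\Delta\le\rho(R)$. With $b=1+p/n$ we have $\Phi(R)=|R|^b\rho(R)^{-n(b-\theta)}$, and the hypothesis $\frac1s\le\frac1p+\frac1n$ says that $\theta\le b$. In particular,
\begin{equation}\label{large}
\Phi(R)\gtrsim|R|^\theta\qquad\text{for large cubes }R.
\end{equation}

\begin{lemma}\label{test}
For every weight $w$, the functional $a(R)=(\Phi(R)/w(R))^{1/p}$ belongs to $SD_p^s(w)$, and $\|a\|\lesssim1$.
\end{lemma}

\begin{proof}
Let $\{R_j\}$ be pairwise disjoint subcubes of $R$, of total measure $m$. We must show that $\sum_j\Phi(R_j)\lesssim(m/|R|)^\theta\Phi(R)$. If $\theta=b$ or $R$ is small, then
\[
\sum_j\Phi(R_j)\lesssim m^b\rho(R)^{-n(b-\theta)}=\Big(\frac m{|R|}\Big)^b\Phi(R),
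\]
which is enough. Suppose that $\theta<b$ and $R$ is large. For $i\in\mathbb Z$, the cubes with $2^{i-1}<\rho(R_j)^n\le2^i$ have total measure at most $\min\{m,c_n2^i\}$, by \eqref{Delta}. Therefore
\[
\sum_j\Phi(R_j)\lesssim\sum_{i\in\mathbb Z}\min\{m,2^i\}^b\,2^{-i(b-\theta)}\lesssim m^\theta,
\]
and \eqref{large} finishes the proof.
\end{proof}

Consequently, a constant multiple of $a$ makes $(w,a,f)$ admissible as soon as
\begin{equation}\label{check}
\osc(f,R)^pw(R)\lesssim\Phi(R)\qquad\text{for all cubes }R.
\end{equation}

\subsection{The exponent and the powers of $[w]_{A_r}$}
Let $0\le\eps<\frac12$ and $\max\{1,\theta\}\le\kappa<\bar p$, and set $\beta=\frac\kappa p-\frac1s\in[0,1)$. Define
\[
\Delta(x)=\max\{|x|,\eps\},\qquad w=\min\{\Delta,1\}^{n(\kappa-1)},\qquad f=\begin{cases}\Delta^{-n\beta},&\beta>0,\\ \log(1/\Delta),&\beta=0.\end{cases}
\]
Write $\ell=\ell(R)$ and $\rho=\rho(R)$. We have
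\[
\osc(f,R)\lesssim\frac\ell\rho\,\rho^{-n\beta}.
\]
For small cubes this is the mean value theorem. A large cube lies in $\{|x|\le\rho\}$ and has $\ell\simeq\rho$. There we average $f\le|x|^{-n\beta}$ if $\beta>0$, and $0\le f-\log(1/\rho)\le\log(\rho/|x|)$ if $\beta=0$. Since $w(R)\le\ell^n\rho^{n(\kappa-1)}$ and $\kappa-p\beta=\theta$, \eqref{check} holds. We obtain admissible triples which satisfy, on $Q=[-1,1]^n$,
\begin{equation}\label{data}
\|a\|a(Q)\lesssim1,\qquad|f_Q|\lesssim1,\qquad\mu(|x|\le t)\simeq t^{n\kappa}\quad(\eps\le t\le1).
\end{equation}
Put $L=\log(1/\eps)$. We claim that
\begin{equation}\label{Ar}
[w]_{A_r}\lesssim\begin{cases}1,&\kappa<r,\\ L^{r-1},&\kappa=r,\\ \eps^{-n(\kappa-r)},&\kappa>r.\end{cases}
\end{equation}
For $r=1$ this follows from $[w]_{A_1}\le\sup w/\inf w$. Let $r>1$. On a small cube $w$ is comparable to a constant. On a large cube, with $\rho_1=\min\{\rho,1\}$, we have $w\le\rho_1^{n(\kappa-1)}$, and hence
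\[
[w]_{r,R}\lesssim\Big(\frac1{\rho_1^n}\int_{|x|\le\rho_1}\Big(\frac{\rho_1}{\Delta(x)}\Big)^{n\frac{\kappa-1}{r-1}}dx\Big)^{r-1}.
\]
Evaluating the integral gives \eqref{Ar}.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $\eps=0$. If $r=1$, let $\kappa=1$. If $r>1$, let $\kappa$ be slightly smaller than $\min\{r,\bar p\}$. In both cases $w\in A_r$ and $\beta>0$. By \eqref{data}, $\mu(f>t)\simeq t^{-\kappa/\beta}$ for $t\ge1$. The exponent $\kappa/\beta=(\frac1p-\frac1{\kappa s})^{-1}$ takes the value $\max\{p^*,\bar p\}$ at $\kappa=\min\{r,\bar p\}$. So we can arrange that $\kappa/\beta<q$, and then $f-f_Q\notin L^{q,\infty}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We let $\eps\to0$. First take $\max\{r,\theta\}<\kappa<\bar p$, so that $[w]_{A_r}\lesssim\eps^{-n(\kappa-r)}$. On the set $\{|x|\le\eps\}$, whose $\mu$-measure is comparable to $\eps^{n\kappa}$, we have $f-f_Q\gtrsim\eps^{-n\beta}$.
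\begin{itemize}
\item If $p<rs$, the $L^{p^*,\alpha}$ norm of $f-f_Q$ is $\gtrsim\eps^{-n\beta+n\kappa/p^*}=\eps^{-n(\kappa-r)/(rs)}$. Hence $\nu\ge\frac1{rs}$.
\item If $p=rs$, then $\beta=(\kappa-r)/p$, and the $\exp L^\xi$ norm is $\gtrsim\eps^{-n\beta}/L$. Hence $\nu\ge\frac1p$.
\item If $p>rs$, the $L^\infty$ norm gives $\nu\ge\beta/(\kappa-r)$. This tends to $1/(\bar p-r)$ as $\kappa\to\bar p$.
\end{itemize}

Now let $p\le rs$ and take $\kappa=r$, so that $[w]_{A_r}\lesssim L^{r-1}$. If $p<rs$, then $\beta=r/p^*$ and $\mu(f>t)\simeq t^{-p^*}$ for $1\le t<\eps^{-n\beta}$. Thus $\|f-f_Q\|_{L^{p^*,\alpha}(\mu)}\gtrsim L^{1/\alpha}$, which forces $\nu(r-1)\ge1/\alpha$. If $p=rs$, then $f=L$ on a set of $\mu$-measure comparable to $e^{-nrL}$. Thus $\|f-f_Q\|_{\exp L^\xi(\mu)}\gtrsim L^{1-1/\xi}$, which forces $\nu(r-1)\ge1-1/\xi$.
\end{proof}

\subsection{The Lorentz index $s+1$}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
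The function will be a sum of separated bumps which accumulate at the zero of the weight. Let $\eta=n(\bar p-1)>0$ and $w=|x|^\eta$. Put $y_k=c/(k\log^2(k+1))$ for $k\ge1$, where $c>0$ is so small that $y_k^{p/\eta}\le\frac14$. Define
\[
d_1=\tfrac12,\qquad d_{k+1}=y_k^{p/\eta}d_k,\qquad x_k=d_ke_1,\qquad t_k=y_kd_{k+1}^{-n},
\]
where $e_1$ is the first coordinate vector, and
\[
f=\sum_{k\ge1}f_k,\qquad f_k(x)=t_k\Big(1-\frac{|x-x_k|}{d_{k+1}}\Big)_+,\qquad\Delta(x)=\inf_{k\ge1}\big(d_{k+1}+|x-x_k|\big).
\]
On the support $B_k$ of $f_k$ we have $\frac34d_k\le|x|\le\frac54d_k$. So the $B_k$ are disjoint subsets of $Q$, and $d_{k+1}\le\Delta\le2d_{k+1}$ on $B_k$. Moreover $\int f_k\simeq y_k$, whence $f\in L^1$. Finally,
\begin{equation}\label{identity}
t_k^p\,d_{k+1}^n\,d_k^\eta=d_{k+1}^{n\theta}.
\end{equation}

The function $\Delta$ is $1$-Lipschitz. If $\Delta(x)\le t$, then $d_{k+1}+|x-x_k|<2t$ for some $k$. Either $d_k<2t$, and then $|x|<4t$, or $k$ is the unique index with $d_{k+1}<2t\le d_k$. So $\{\Delta\le t\}$ is covered by two cubes of side at most $8t$, and \eqref{Delta} holds.

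We verify \eqref{check}, using $\osc(f,R)\le\sum_k\osc(f_k,R)$. Only the indices $k$ for which $B_k$ meets $R$ contribute. Write $\ell=\ell(R)$ and $\rho=\rho(R)$.

Suppose that $R$ is small and meets $B_k$. Then $d_{k+1}\le\rho\le4d_{k+1}$, which happens for at most two values of $k$. Also $|x|\le2d_k$ on $R$. By \eqref{identity},
\[
\osc(f_k,R)^pw(R)\lesssim\Big(\frac{\ell\,t_k}{d_{k+1}}\Big)^p\ell^nd_k^\eta=\Big(\frac\ell{d_{k+1}}\Big)^{n+p}d_{k+1}^{n\theta}\simeq\Phi(R).
\]

Suppose that $R$ is large and meets $B_k$. Then $d_{k+1}\le\rho<2\ell$, and $|x|\le\ell+2d_k$ on $R$. Since $-n+\frac np+\frac\eta p=\frac ns$ and $y_kd_k^{\eta/p}=d_{k+1}^{\eta/p}$,
\[
\osc(f_k,R)\,w(R)^{\frac1p}\lesssim\frac{y_k}{\ell^n}\,\ell^{\frac np}(\ell+d_k)^{\frac\eta p}\lesssim\ell^{\frac ns}\Big(y_k+\Big(\frac{d_{k+1}}\ell\Big)^{\frac\eta p}\Big).
\]
The sum of these terms over all $k$ with $d_{k+1}<2\ell$ is $\lesssim\ell^{n/s}$, because $\sum y_k<\infty$ and $d_{k+1}\le d_k/4$. Now \eqref{large} gives \eqref{check}.

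It remains to estimate the norm from below. We have
\[
\mu(f>t_k/2)\gtrsim d_{k+1}^nd_k^\eta=y_k^{-p}d_{k+1}^{n\bar p},\qquad\text{so}\qquad t_k\,\mu(f>t_k/2)^{1/\bar p}\gtrsim y_k^{1/(s+1)}.
\]
For large $k$, $t_{k+1}/t_k\ge4y_{k+1}/y_k\ge2$, so the intervals $(t_k/4,t_k/2)$ are disjoint. Therefore, for some $k_0$,
\[
\|f\|_{L^{\bar p,\alpha}(\mu)}^\alpha\gtrsim\sum_{k\ge k_0}y_k^{\alpha/(s+1)}.
\]
The series diverges for every $\alpha<s+1$. Subtracting the constant $f_Q$ does not affect this.
\end{proof}

\subsection{The numerical factor}

\begin{proof}[Proof of Theorem \ref{sharp}(4)]
Here $0<\theta<1$. Let $w=|x|^{n(\theta-1)}$, $f=-n\log|x|$, and let $a$ be the constant functional $\|f\|_{\rm BMO}\le c_n$.

For a cube $R$ put $d=\inf_R|x|$. The increasing rearrangement of $|x|$ on $R$, at $m\in(0,|R|)$, lies between $\max\{d,m^{1/n}/2\}$ and $d+m^{1/n}$. So the decreasing rearrangement of $w$ on $R$ is comparable to $(d^n+m)^{\theta-1}$, with dimensional constants. The quotient $(d^n+m)^{\theta-1}/m^{\theta-1}$ is nondecreasing in $m$. It follows that
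\[
\frac{w(E)}{w(R)}\le c_n\Big(\frac{|E|}{|R|}\Big)^\theta\quad(E\subset R),\qquad[w]_{A_1}\le\frac{c_n}\theta.
\]
Thus the triple is admissible with $\|a\|\le c_n$, and $[w]_{A_1}^{1/s}\le(c_ns)^{1/s}$ is bounded by a dimensional constant. On the other hand, $f_Q=1$ and $\mu(f-1>t)=e^{-\theta(t+1)}$. The choice $t=p^*/\theta$ gives
\[
\|f-f_Q\|_{L^{p^*,\infty}(\mu)}\ge e^{-2}\,\frac sp\,p^*.\qedhere
\]
\end{proof}

\section{Applications to Poincar\'e--Sobolev inequalities}\label{S5}

\begin{proof}[Proof of Corollary \ref{PS}]
For every Lipschitz function $f$ and every cube $R$,
\[
\osc(f,R)\le a_f(R):=c_n[u,v]_{A_p}^{\frac1p}\,\ell(R)^\delta\,u(R)^{-\frac1p}N_\delta(f,R).
\]
For $\delta=1$ this follows from the $(1,1)$ Poincar\'e inequality and H\"older's inequality. For $\delta<1$ it is \cite[Theorem 6.1]{CPZ}, which adapts a result of \cite{MPW}. Since $N_\delta(f,\cdot)^p$ is superadditive on disjoint cubes, $a_f\in SD_p^{n/\delta}(u)$ with $\|a_f\|=1$. Let $d\mu=u\,dx/u(Q)$. By \eqref{weak},
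\begin{equation}\label{weakPS}
\|f-f_Q\|_{L^{q,\infty}(\mu)}\le\Lambda\,a_f(Q),\qquad\Lambda=c_n\frac q{\delta p}[u]_{r,Q}^{\frac\delta{nr}}\ge1.
\end{equation}

We finish with Maz'ya's truncation method, in the form used in \cite{FPW,CPZ}. We may assume that $a_f(Q)>0$. Let $g=|f-f_Q|$, $t_k=2^{k+1}a_f(Q)$ and $g_k=\min\{(g-t_k)_+,t_k\}$ for $k\ge0$. Then $(g_k)_Q\le t_k/2$, while $g_k=t_k$ on $\{g>t_{k+1}\}$. Applying \eqref{weakPS} to $g_k$ gives
\[
t_k\,\mu(g>t_{k+1})^{1/q}\le2\Lambda\,a_{g_k}(Q).
\]
We have $\sum_k|g_k(x)-g_k(y)|\le|f(x)-f(y)|$, and $\sum_k|\nabla g_k|\le|\nabla f|$ a.e. Hence $\sum_ka_{g_k}(Q)^p\le a_f(Q)^p$, and
\[
\|g\|_{L^{q,p}(\mu)}^p\le t_1^p+\sum_{k\ge0}t_{k+2}^p\,\mu(g>t_{k+1})^{\frac pq}\le(4^p+8^p\Lambda^p)\,a_f(Q)^p.\qedhere
\]
\end{proof}

\appendix
\section{Polynomial and vector-valued oscillations}\label{SA}

The settings of \cite[Appendices A and B]{CPZ} need only a small change. Let $P_R^m$ be the orthogonal projection of $L^2(R)$ onto the polynomials of degree at most $m$. It extends to $L^1(R)$, and $\|P_R^m\varphi\|_{L^\infty(R)}\le c_{n,m}|\varphi|_R$; see \cite[Section 8]{PR}.

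\begin{theorem}
Parts (1) and (2) of Theorem \ref{main}, and Corollary \ref{indices}, remain true if $f_Q$ is replaced by $P_Q^mf$ both in \eqref{start} and in the conclusions, with constants that also depend on $m$. They also hold for locally Bochner integrable functions with values in a Banach space, with $\|f-f_Q\|$ in place of $|f-f_Q|$.
\end{theorem}

\begin{proof}
The construction in Lemma \ref{sparse} applies in both settings. In the polynomial case one uses $P_{R'}^mf-P_R^mf=P_{R'}^m(f-P_R^mf)$ for a successor $R'$ of $R$. Thus $|f-P_Q^mf|$, respectively $\|f-f_Q\|$, is bounded a.e. by $c_{n,m}G$, where
\[
G=\sum_{R\in\mathcal S}a(R)\chi_R,\qquad\mathcal S=\bigcup_{k\ge0}\mathcal S_k(Q).
\]
For $t\ge0$, the set $\{G>t\}$ is the disjoint union of the maximal cubes $R_j\in\mathcal S$ with $\sum_{R\in\mathcal S,\,R\supseteq R_j}a(R)>t$. By maximality,
\[
(G-t)_+\le\sum_j\sum_{R\in\mathcal S,\,R\subseteq R_j}a(R)\chi_R.
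\]
The cubes lying $k$ generations below the $R_j$ are pairwise disjoint and have total measure at most $2^{-k}|\{G>t\}|$. Summing over $k$ as in Proposition \ref{FK} shows that $G$ satisfies \eqref{FK1}. The proofs of the stated results use no other property of $g$, so they apply to $G$.
\end{proof}

\end{document}
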